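\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\newtheorem*{thmA}{Theorem A}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\f}{\varphi}
\newcommand{\p}{\psi}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\din}{\operatorname{Ding}}
\newcommand{\mab}{\operatorname{Mab}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}

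\title[K\"ahler-Einstein metrics on log Fano varieties]{A short proof of existence and uniqueness for K\"ahler-Einstein metrics on log Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berman, Boucksom, Eyssidieux, Guedj and Zeriahi proved that K\"ahler-Einstein metrics on a log Fano pair are unique up to automorphisms, and that there is exactly one when the Mabuchi functional is proper. We give a short proof of this theorem. For uniqueness, a pointwise computation on the regular locus replaces the equality case of Berndtsson's convexity theorem. For existence, one step of Ricci iteration turns a minimizing sequence into a relatively compact sequence of continuous functions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Two K\"ahler-Einstein metrics on a Fano manifold differ by an automorphism, by a theorem of S.~Bando and T.~Mabuchi \cite{BM87}. Limits of such manifolds are singular in general, and the extension of this theorem to singular varieties is one of the ingredients in the solution of the existence problem \cite{CDS15}. That extension, together with an existence criterion, is the first main theorem of \cite{BBEGZ}. The aim of this article is to prove it by simpler means.

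\subsection*{Existence and uniqueness of K\"ahler-Einstein metrics}
Let $(X,D)$ be a \emph{log Fano pair}. Thus $X$ is a normal projective variety of dimension $n$, $D$ is an effective $\Q$-divisor, $(X,D)$ is klt, and $-(K_X+D)$ is ample. We set $X_0:=X_\reg\setminus\supp D$. K\"ahler-Einstein metrics and the Mabuchi functional are understood as in \cite{BBEGZ}, and their definitions are recalled below. In particular, a K\"ahler-Einstein metric is \emph{a priori} only a current with full Monge-Amp\`ere mass.

\begin{thmA}
Let $(X,D)$ be a log Fano pair. Its K\"ahler-Einstein metrics have continuous potentials on $X$ and are smooth on $X_0$. Moreover:
\begin{itemize}
\item[(i)] If $\om,\om'$ are K\"ahler-Einstein, there is a holomorphic one-parameter subgroup $\lambda:\C\to\Aut^0(X,D)$ such that $\lambda(1)^*\om=\om'$ and $\lambda(is)^*\om=\om$ for $s\in\R$.
\item[(ii)] If the Mabuchi functional is proper, then $\Aut^0(X,D)$ is trivial and there is exactly one K\"ahler-Einstein metric. It is the only minimizer of the Mabuchi functional.
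\end{itemize}
\end{thmA}

For $D=0$ this contains \cite[Theorem A]{BBEGZ}. We also recover the convergence of Ricci iteration (Corollary \ref{cor:ricci}). The results of \cite{BBEGZ} on the K\"ahler-Ricci flow are not considered here.

\subsection*{Uniqueness}
The usual proof joins $\om$ to $\om'$ by a weak geodesic, along which the Ding functional is convex by B.~Berndtsson's theorem \cite{Bern06}, hence constant. The hard step is to extract a holomorphic vector field from this equality. In \cite{Bern15}, \cite{CDS15} and \cite[Appendix C]{BBEGZ}, one regularizes the geodesic and the divisor, solves a family of global equations by Hodge theory, and proves that a weak limit of the solutions is holomorphic in space and time. The recent work of Y.~Li, H.~Sun, Z.~Wang and X.~Zhou \cite{LSWZ26} refines this method and extends it to unbounded subgeodesics.

We use instead the fact that every metric on the geodesic is K\"ahler-Einstein. In a chart of $X_0$, its potential $u(z,\tau)$ therefore solves two equations:
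$$
(dd^c_{z,\tau}u)^{n+1}=0,\qquad \det(u_{j\bar k})=e^{-u}.
$$
This system is locally rigid. Interior estimates show that $u$ is smooth, and differentiating each equation twice shows that the kernel of $dd^cu$ is holomorphic. Nothing is integrated by parts, so the singularities play no role in this step. They enter afterwards, when the vector field is extended from $X_0$ to $X$, and there the Cauchy-Schwarz inequality suffices. The argument does not give the equality case for arbitrary subgeodesics, which Theorem A does not require.

The observation that the geodesic consists of K\"ahler-Einstein metrics goes back to \cite{BBGZ}. On Fano \emph{manifolds}, R.~Berman \cite{Berm13} proved uniqueness by showing that the geodesic is smooth and then applying the smooth equality case of Berndtsson's theorem; see also the account in \cite{Dar19}. Our pointwise computation is a case of a formula of E.~Bedford and D.~Burns \cite{BB79} for Monge-Amp\`ere foliations (compare \cite[\S4]{Bern22}). What we add is a purely local form of the smoothness argument, its combination with that formula, and the extension across $X\setminus X_0$.

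\subsection*{Existence}
In \cite{BBEGZ}, existence rests on an Izumi-type estimate, on a compactness theorem for measures of bounded entropy in a strong topology, and on the differentiability of the energy of envelopes. We need none of these. If $R$ is the inverse Ricci operator of \cite{Kel09,Rub08}, then
$$
\din(R\f)\le\mab(R\f)\le\din(\f)\le\mab(\f).
$$
These inequalities are known \cite{Rub08,BBEGZ}, and $R$ was used to solve a local Dirichlet problem in \cite{GKY13}. They show at once that minimizers are K\"ahler-Einstein, and they allow us to replace a minimizing sequence by its image under $R$. That image is relatively compact in $C^0(X)$, thanks to an exponential integrability estimate. Estimates of this kind are proved by envelopes in \cite{DDL18,DGL21}. We use an auxiliary Monge-Amp\`ere equation, in the spirit of \cite{GPT23,GL25}.

\subsection*{Structure of the article}
No statement from \cite{BBEGZ} is used. We rely on the standard theory of Monge-Amp\`ere equations with a prescribed right-hand side, on H\"ormander's $L^2$-estimate, and on interior elliptic estimates.
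\begin{itemize}
\item Section \ref{sec:energy} lists the background results and proves the integrability estimate.
\item Section \ref{sec:var} identifies K\"ahler-Einstein metrics with minimizers. It includes a proof of the required case of Berndtsson's convexity theorem.
\item Section \ref{sec:unique} proves local rigidity and Theorem A (i).
\item Section \ref{sec:proper} proves Theorem A (ii).
\item The appendix proves the interior estimates on $X_0$.
\end{itemize}

\section{Finite energy potentials on log Fano pairs}\label{sec:energy}

\subsection{The adapted measure}\label{sec:setup}
We write $dd^c=i\partial\dbar$, and suppress the factor $2\pi$ in Chern classes and currents of integration. For a volume form $\nu$ we set $\Ric(\nu):=-dd^c\log\nu$.

Fix a smooth metric on $-(K_X+D)$ whose curvature $\theta$ is a K\"ahler form on $X$, and set $V:=\int_X\theta^n$. Over $X_0$ it is a metric on $-K_{X_0}$, that is, a volume form $\mu$. Near a point of $X_\reg$, $\mu$ is $|h|^{-2}$ times a smooth volume form, where $h$ is a (multivalued) equation of $D$. We have
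\begin{equation}\label{equ:ricmu}
\Ric(\mu)=\theta+[D]\quad\text{on }X_\reg.
\end{equation}

Let $Y\to X$ be a log resolution obtained by blowing up over $X\setminus X_0$. We regard $X_0$ as an open subset of $Y$, and identify $\theta$-psh functions on $X$ with their pull-backs to $Y$. There is an effective $\Q$-divisor with support $Y\setminus X_0$ whose difference with the pull-back of $-(K_X+D)$ is anti-ample. This provides a K\"ahler form $\kappa$ on $Y$ and a smooth function $\rho\le0$ on $X_0$ such that
\begin{equation}\label{equ:rho}
\theta+dd^c\rho=\kappa\ \text{ on }X_0,\qquad \rho\to-\infty\ \text{ along }Y\setminus X_0.
\end{equation}
Separating positive and negative discrepancies, we can write
\begin{equation}\label{equ:mu}
\mu=e^{\rho^+-\rho^-}\kappa^n,
\end{equation}
where $\rho^\pm$ are quasi-psh on $Y$ and smooth on $X_0$. The klt condition means that $e^{-\rho^-}\in L^q(Y)$ for some $q>1$. We scale the metric so that $\mu$ has mass one.

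\begin{lem}\label{lem:ext}
Let $U\subset X$ be open. A holomorphic function on $U\cap X_0$ which lies in $L^2(\mu)$ extends holomorphically to $U$.
\end{lem}

\begin{proof}
Since $D$ is effective, $\mu$ locally dominates a smooth volume form on $X_\reg$. The function therefore extends to $U\cap X_\reg$, and then to $U$ by normality.
\end{proof}

\subsection{Monge-Amp\`ere equations}
For a $\theta$-psh function $\f$, set $\theta_\f:=\theta+dd^c\f$ and $\MA(\f):=V^{-1}\theta_\f^n$, the product being the non-pluripolar one. We call $\f$ \emph{normalized} if $\sup\f=0$. Let $\cE$ be the set of $\f$ for which $\MA(\f)$ has mass one, and let $\cE^1$ be the set of $\f\in\cE$ with $\f\in L^1(\MA(\f))$. Besides Bedford-Taylor theory \cite{BT76,BT82}, we use the following facts.

\begin{itemize}
\item[(P1)] There are $\alpha\in(0,1)$ and $C>0$ such that $\int e^{-\alpha v}\mu\le C$ and $\int v\,\theta^n\ge-C$ for all normalized $\theta$-psh functions $v$. This follows from \cite{Tia87} on $Y$ and H\"older's inequality.
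\item[(P2)] Every probability measure that does not charge pluripolar sets equals $\MA(v)$ for a unique normalized $v\in\cE$. The set $\cE$ is convex, and any $\f,\p\in\cE$ satisfy the comparison principle $\int_{\{\f<\p\}}\MA(\p)\le\int_{\{\f<\p\}}\MA(\f)$. See \cite[Theorem A and \S2]{BEGZ}.
\item[(P3)] For $A>0$, the normalized solutions of $\MA(v)=f\mu$ with $\|f\|_{L^2(\mu)}\le A$ are continuous and form a relatively compact subset of $C^0(X)$. Indeed, the densities on $Y$ are bounded in some $L^r$ with $r>1$, so \cite[Theorem 2.1 and \S3]{EGZ09} applies. The approximation property assumed there holds by \cite{CGZ13}, because $-(K_X+D)$ is ample.
\end{itemize}

The Monge-Amp\`ere energy and the $J$-functional are defined on $\cE^1$ by
$$
E(\f):=\frac1{(n+1)V}\sum_{j=0}^n\int\f\,\theta_\f^j\wedge\theta^{n-j},\qquad J(\f):=\frac1V\int\f\,\theta^n-E(\f).
$$
We recall two properties of $E$ from \cite{BEGZ,BBGZ}. First, for $\f,\p\in\cE^1$,
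\begin{equation}\label{equ:concave}
E(\f)-E(\p)\le\int(\f-\p)\,\MA(\p).
\end{equation}
In particular $E$ is continuous under uniform convergence. Second, if $S\subset\C$ is open and $\Phi$ is a bounded $\theta$-psh function on $Y\times S$, then
\begin{equation}\label{equ:ddcE}
dd^c_\tau E(\Phi(\cdot,\tau))=\frac1{(n+1)V}\int_Y(\theta+dd^c\Phi)^{n+1},
\end{equation}
where the right-hand side is a fiber integral.

\subsection{Exponential integrability}

\begin{lem}\label{lem:int}
If $\f\in\cE$, then $e^{-\f}\in L^p(\mu)$ for every $p\in[1,\infty)$. If $\f\in\cE^1$ is normalized, then
$$
\log\int e^{-p\f}\mu\le C_p\,(1+J(\f)),
$$
with $C_p$ independent of $\f$.
\end{lem}

\begin{proof}
Normalize $\f$, and set $\nu:=\MA(\f)$ and $\e:=\alpha/p$. Choose $s>0$ with $\nu(\{\f<-s\})<\e^n$. By (P2) there is a normalized $v\in\cE$ such that
$$
\MA(v)=\e^{-n}\mathbf 1_{\{\f<-s\}}\nu+c\mu,
$$
where the constant $c>0$ makes the total mass equal to one. The function $w:=\e v-s$ lies in $\cE$ and satisfies $\MA(w)\ge\e^n\MA(v)$. The set $U:=\{\f<w\}$ is contained in $\{\f<-s\}$, so the comparison principle gives
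$$
\nu(U)+c\,\e^n\mu(U)\le\int_U\MA(w)\le\nu(U).
$$
Hence $\f\ge\e v-s$ almost everywhere, and $\int e^{-p\f}\mu\le Ce^{ps}$ by (P1).

If $\f\in\cE^1$, Markov's inequality allows us to take $s=\e^{-n}\left(1+\int(-\f)\nu\right)$. Since every term in $E(\f)$ is nonpositive, we have $\int(-\f)\nu\le-(n+1)E(\f)\le(n+1)(J(\f)+C)$.
\end{proof}

\subsection{K\"ahler-Einstein metrics}
By Lemma \ref{lem:int}, for $\f\in\cE$ we may set
$$
L(\f):=-\log\int e^{-\f}\mu,\qquad\mu_\f:=e^{L(\f)-\f}\mu.
$$
The probability measure $\mu_\f$ depends only on the current $\theta_\f$, and not on the reference metric.

\begin{defi}
A function $\f\in\cE$ is a \emph{K\"ahler-Einstein potential}, and $\theta_\f$ is a \emph{K\"ahler-Einstein metric}, if $\MA(\f)=\mu_\f$. For any $\f\in\cE$, we denote by $R\f$ the normalized solution of $\MA(R\f)=\mu_\f$.
\end{defi}

The group $\Aut(X,D)$ acts on the set of K\"ahler-Einstein metrics. By Lemma \ref{lem:int} and (P3), $R\f$ is always continuous.

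\begin{prop}\label{prop:reg}
A K\"ahler-Einstein potential $\f$ is continuous on $X$. The current $\om=\theta_\f$ is a K\"ahler form on $X_0$, and $\Ric(\om^n)=\om+[D]$ on $X_\reg$. A uniformly bounded family of K\"ahler-Einstein potentials is bounded in $C^k(K)$ for every $k$ and every compact set $K\subset X_0$.
\end{prop}

\begin{proof}
By the uniqueness in (P2), $\f-R\f$ is constant, so $\f$ is continuous. The formula for the Ricci current follows from (\ref{equ:ricmu}). Smoothness and the bounds on $X_0$ are proved in the appendix.
\end{proof}

\section{The variational principle}\label{sec:var}

\subsection{The Ding and Mabuchi functionals}
For probability measures $\nu,\nu'$, let $H(\nu|\nu'):=\int\log(d\nu/d\nu')\,\nu$ be the relative entropy, with value $+\infty$ if $\nu$ is not absolutely continuous with respect to $\nu'$. By Jensen's inequality it is nonnegative, and it vanishes only for $\nu=\nu'$. On $\cE^1$ we set
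$$
\din(\f):=L(\f)-E(\f),\qquad\mab(\f):=H(\MA(\f)|\mu)+\int\f\,\MA(\f)-E(\f).
$$
Both are unchanged when a constant is added to $\f$. The Mabuchi functional is \emph{proper} if $\mab\to+\infty$ as $J\to+\infty$ on $\cE^1$.

\begin{lem}\label{lem:chain}
Every $\f\in\cE^1$ satisfies
$$
\din(R\f)\le\mab(R\f)\le\din(\f)\le\mab(\f).
$$
The last inequality is an equality if and only if $\f$ is K\"ahler-Einstein. If $\din(R\f)=\din(\f)$, then $\f$ is K\"ahler-Einstein.
\end{lem}

\begin{proof}
By definition, $\mab(\f)-\din(\f)=H(\MA(\f)|\mu_\f)$. This gives the two outer inequalities and their equality case. For $\p:=R\f$ we have $H(\MA(\p)|\mu)=L(\f)-\int\f\,\MA(\p)$, so (\ref{equ:concave}) yields
$$
\mab(\p)=L(\f)+\int(\p-\f)\,\MA(\p)-E(\p)\le L(\f)-E(\f).
$$
If $\din(\p)=\din(\f)$, then $\din(\p)=\mab(\p)$, and $\p$ is K\"ahler-Einstein. Thus $\mu_\p=\MA(\p)=\mu_\f$, which means that $\f-\p$ is constant.
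\end{proof}

\subsection{Weak geodesics and convexity}
From now on $S:=\{\tau\in\C\mid0<\Re\tau<1\}$ and $t:=\Re\tau$. The following lemma is a case of Berndtsson's theorem \cite{Bern06}. We prove it by the classical variance argument.

\begin{lem}\label{lem:prekopa}
If $\Psi$ is a bounded continuous $\theta$-psh function on $X_0\times S$, then
$$
F(\tau):=-\log\int e^{-\Psi(\cdot,\tau)}\mu
$$
is subharmonic on $S$.
\end{lem}

\begin{proof}
Replace $\Psi$ by $(1-\e)\Psi+\e t^2$, approximate uniformly by Richberg's theorem \cite{Ric68} on the manifold $X_0\times S$, and convolve in $\tau$, shrinking $S$ slightly. The resulting functions converge boundedly and pointwise to $\Psi$. We may therefore assume that $\Psi$ is smooth, that $\theta+dd^c\Psi>0$, and that the $\tau$-derivatives of $\Psi$ are bounded.

Fix $\tau$, and set $\nu:=e^{F(\tau)-\Psi(\cdot,\tau)}\mu$ and $h:=\partial_\tau\Psi(\cdot,\tau)$. Then
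$$
\partial_\tau\partial_{\bar\tau}F=\int\partial_\tau\partial_{\bar\tau}\Psi\,\nu-\min_{c\in\C}\int|h-c|^2\nu.
$$
The form $\om:=\Ric(\nu)=\theta+dd^c\Psi(\cdot,\tau)$ is K\"ahler on $X_0$, and the positivity of $\theta+dd^c\Psi$ on the product gives $\partial_\tau\partial_{\bar\tau}\Psi\ge|\dbar h|^2_\om$. The quasi-projective manifold $X_0$ carries a complete K\"ahler metric. Hence H\"ormander's estimate \cite[Th\'eor\`eme 4.1]{Dem82}, for $(n,1)$-forms with values in $-K_{X_0}$, provides a function $v$ such that
$$
\dbar v=\dbar h,\qquad\int|v|^2\nu\le\int|\dbar h|_\om^2\,\nu.
$$
By Lemma \ref{lem:ext}, $h-v$ extends holomorphically to $X$, so it is a constant. Thus $\partial_\tau\partial_{\bar\tau}F\ge0$.
\end{proof}

\begin{lem}\label{lem:geod}
Any two continuous $\theta$-psh functions $\f_0,\f_1$ are joined by a path $(\f_t)_{t\in[0,1]}$ of bounded $\theta$-psh functions with the following properties.
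\begin{itemize}
\item[(i)] $|\f_t-\f_{t'}|\le C_0|t-t'|$, where $C_0:=\sup|\f_1-\f_0|$.
\item[(ii)] $\Phi(x,\tau):=\f_{\Re\tau}(x)$ is $\theta$-psh on $Y\times S$, and $(\theta+dd^c\Phi)^{n+1}=0$.
\item[(iii)] $E(\f_t)$ is affine and $L(\f_t)$ is convex on $[0,1]$.
\end{itemize}
\end{lem}

\begin{proof}
We use the usual envelope construction (compare \cite[\S2.2]{Bern15}). Let $\cF$ be the set of bounded continuous functions on $Y\times\overline S$ which are $\theta$-psh on $Y\times S$, at most $\f_0$ for $t=0$, and at most $\f_1$ for $t=1$. Let $\Phi$ be the usc regularization of $\sup\cF$. It is $\theta$-psh and invariant under imaginary translations, hence convex in $t$. We have
$$
\max\{\f_0-C_0t,\ \f_1-C_0(1-t)\}\le\Phi\le(1-t)\f_0+t\f_1.
$$
Indeed, the left-hand side belongs to $\cF$, and the right-hand bound is the maximum principle in the strip. With convexity, these bounds give (i).

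By Choquet's lemma, some increasing sequence $\Psi_j\in\cF$ converges to $\Phi$ almost everywhere. In any small ball we may replace $\Psi_j$ by the continuous solution of the homogeneous Monge-Amp\`ere equation with the same boundary values \cite{BT76}. The new sequence lies in $\cF$ and still increases to $\Phi$ almost everywhere. Continuity of the Monge-Amp\`ere operator along increasing sequences \cite{BT82} gives (ii).

By (i), both functions in (iii) are continuous. The first is affine by (\ref{equ:ddcE}). By Lemma \ref{lem:prekopa}, the functions $L(\Psi_j(\cdot,\tau))$ are subharmonic. They converge boundedly to $L(\f_{\Re\tau})$ for almost every $\tau$, so the second is convex.
\end{proof}

\subsection{Variational characterization}

\begin{thm}\label{thm:var}
The functionals $\din$ and $\mab$ have the same infimum on $\cE^1$. The minimizers of each are exactly the K\"ahler-Einstein potentials.
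\end{thm}

\begin{proof}
By Lemma \ref{lem:chain}, the infima agree, a minimizer of $\mab$ minimizes $\din$, and a minimizer of $\din$ is K\"ahler-Einstein.

Conversely, let $\f_0$ be K\"ahler-Einstein and let $\p\in\cE^1$. Join $\f_0$ to $\f_1:=R\p$ by Lemma \ref{lem:geod}. Since $|\f_t-\f_0|\le C_0t$ and $\mu_{\f_0}=\MA(\f_0)$, inequality (\ref{equ:concave}) gives
$$
L(\f_t)-L(\f_0)=\int(\f_t-\f_0)\,\mu_{\f_0}+O(t^2)\ge E(\f_t)-E(\f_0)+O(t^2).
$$
The convex function $\din(\f_t)$ thus has nonnegative derivative at $0$. It follows that
$$
\mab(\f_0)=\din(\f_0)\le\din(R\p)\le\din(\p)\le\mab(\p).\qedhere
$$
\end{proof}

\section{Uniqueness}\label{sec:unique}

\subsection{A local rigidity lemma}
In this subsection $z_0=\tau$, and $z=(z_1,\dots,z_n)$ ranges over a ball $B\subset\C^n$. Subscripts denote complex derivatives, the indices $j,k,l$ run from $1$ to $n$, and $(u^{\bar kj})$ is the inverse matrix of $(u_{j\bar k})$. Repeated upper and lower indices are summed.

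\begin{lem}\label{lem:rigid}
Let $u=u(z,t)$ be a psh function on $B\times S$ that depends on $\tau$ only through $t=\Re\tau$. Assume that $u$ is uniformly Lipschitz in $t$, that the functions $u(\cdot,t)$ are bounded in $C^m(B)$ for every $m$, and that
$$
(dd^cu)^{n+1}=0,\qquad\det(u_{j\bar k})=e^{-u}.
$$
Then $u$ is smooth, and the kernel of $dd^cu$ is spanned by $\partial_\tau+\xi$, where $\xi$ is a holomorphic vector field on $B$ that does not depend on $\tau$.
\end{lem}

\begin{proof}
\textbf{Step 1: Smoothness.} Subtract the equations $\log\det(u_{j\bar k})=-u$ at times $t$ and $t'$. The bounded function $w:=(u(\cdot,t')-u(\cdot,t))/(t'-t)$ then solves
$$
a^{\bar kj}w_{j\bar k}+w=0,
$$
where $(a^{\bar kj})$ is the average of the inverse complex Hessian along the segment from $u(\cdot,t)$ to $u(\cdot,t')$. These coefficients are uniformly elliptic and bounded in every $C^m$. The interior Schauder estimates bound all derivatives of $w$ on compact sets. Hence all $z$-derivatives of $u$ are locally Lipschitz on $B\times S$.

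Now convolve $u$ in $t$. The regularized functions are smooth and psh, and the determinant of their full complex Hessian is
$$
\det(u_{j\bar k})\,\bigl(u_{0\bar0}-u^{\bar kj}u_{0\bar k}u_{j\bar0}\bigr).
$$
As the regularization is removed, the $u_{j\bar k}$ converge locally uniformly, the $u_{0\bar k}$ converge locally boundedly and almost everywhere, and the $u_{0\bar0}$ converge weakly as positive measures. The determinant tends weakly to $0$, by continuity of the Monge-Amp\`ere operator under uniform convergence. Therefore, in the sense of distributions,
\begin{equation}\label{equ:geod}
\tfrac14\,\partial_t^2u=u_{0\bar0}=u^{\bar kj}u_{0\bar k}u_{j\bar0}.
\end{equation}
The right-hand side involves only one derivative in $t$. So if all derivatives of $u$ of order at most $m\ge1$ in $t$, and of any order in $z$, are locally bounded, then the same holds with $m+1$ in place of $m$. The case $m=1$ was proved above, and $u$ is smooth by induction.

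\smallskip
\noindent\textbf{Step 2: Holomorphy.} By (\ref{equ:geod}), the kernel of $dd^cu$ is spanned by $\partial_\tau+\xi$ with $\xi^j:=-u^{\bar kj}u_{0\bar k}$. We claim that $\xi$ is holomorphic in $(z_0,z)$.

Fix a point $p$. A linear substitution $z=Az'+z_0b$ replaces $\xi$ by $A^{-1}(\xi-b)$. It preserves the equation $u_{0\bar0}=u^{\bar kj}u_{0\bar k}u_{j\bar0}$, and it preserves $\log\det(u_{j\bar k})=-u$ up to an additive constant. To prove the claim at $p$, we may thus assume that
$$
u_{j\bar k}(p)=\delta_{jk},\qquad u_{0\bar k}(p)=0.
$$
Then $u_{0\bar0}=u^{\bar kj}u_{0\bar k}u_{j\bar0}$ vanishes to second order at $p$, so that $u_{0\bar0}(p)=u_{0\bar0\bar k}(p)=0$. Apply $\sum_l\partial_l\partial_{\bar l}$ to this equation, and apply $\partial_0\partial_{\bar0}$ to $\log\det(u_{j\bar k})=-u$. At $p$ we obtain
\begin{align*}
\sum_lu_{0\bar0l\bar l}&=\sum_{k,l}|u_{0\bar kl}|^2+\sum_{k,l}|u_{0\bar k\bar l}|^2,\\
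\sum_lu_{0\bar0l\bar l}&=\sum_{k,l}|u_{0\bar kl}|^2-u_{0\bar0}=\sum_{k,l}|u_{0\bar kl}|^2.
\end{align*}
Hence $u_{0\bar k\bar l}(p)=0$ for all $k,l$. It follows that $\partial_{\bar a}\xi^k(p)=-u_{0\bar k\bar a}(p)=0$ for $a=0,1,\dots,n$, which proves the claim.

In the original coordinates, $\xi$ is holomorphic in $\tau$ and depends only on $\Re\tau$. It is therefore independent of $\tau$.
\end{proof}

\subsection{Proof of Theorem A (i)}
Write $\om=\theta_{\f_0}$ and $\om'=\theta_{\f_1}$ with $L(\f_0)=L(\f_1)=0$. Let $(\f_t)$ and $\Phi$ be given by Lemma \ref{lem:geod}, and set $\om_t:=\theta_{\f_t}$ and $\Omega:=\theta+dd^c\Phi$.

\smallskip
\noindent\textbf{Step 1: A vector field on $X_0$.} The function $\din(\f_t)$ is convex, and it equals $\inf\din$ at both ends by Theorem \ref{thm:var}. So it is constant, and every $\f_t$ is K\"ahler-Einstein by the same theorem. As $E(\f_t)$ is affine, so is $L(\f_t)$, which therefore vanishes. Thus
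\begin{equation}\label{equ:KEt}
\om_t^n=Ve^{-\f_t}\mu\qquad(0\le t\le1).
\end{equation}
In a coordinate ball $B\Subset X_0$, write $V\mu=n!\,e^{-\chi}\prod_j i\,dz_j\wedge d\bar z_j$. By (\ref{equ:ricmu}), $dd^c\chi=\theta$. The function $u:=\chi+\Phi$ then satisfies $dd^cu=\Omega$ and $\det(u_{j\bar k})=e^{-u}$. The remaining assumptions of Lemma \ref{lem:rigid} hold by Lemma \ref{lem:geod} and Proposition \ref{prop:reg}. Hence $\Omega$ is smooth on $X_0\times S$, and its kernel is spanned by $\partial_\tau+\xi$ for a holomorphic vector field $\xi$ on $X_0$.

\smallskip
\noindent\textbf{Step 2: Extension to $X$.} Equation (\ref{equ:geod}) reads $|\xi|^2_{\om_t}=\frac14\partial_t^2\f_t$. Since $|\partial_t\f_t|\le C_0$, we have
$$
\int_0^1|\xi|^2_{\om_t}\,dt\le C_0/2\quad\text{at every point of }X_0.
$$
Let $f$ be a holomorphic function near a point of $X$. On a small neighborhood $U$ of that point we have $i\partial f\wedge\overline{\partial f}\le C\theta$, because $f$ and $\theta$ extend to a local ambient space. The function $\xi f$ does not depend on $t$, and $|\xi f|\le|\xi|_{\om_t}|\partial f|_{\om_t}$ for every $t$. Integrating in $t$ and using the Cauchy-Schwarz inequality, we get
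$$
|\xi f|^2\le\frac{C_0}2\int_0^1|\partial f|^2_{\om_t}\,dt\quad\text{on }U\cap X_0.
$$
By (\ref{equ:KEt}), $\mu\le C\om_t^n$ uniformly in $t$. Moreover $|\partial f|^2_{\om_t}\om_t^n=n\,i\partial f\wedge\overline{\partial f}\wedge\om_t^{n-1}$. Hence
$$
\int_{U\cap X_0}|\xi f|^2\mu\le C'\int_0^1dt\int_X\theta\wedge\om_t^{n-1}=C'V.
$$
By Lemma \ref{lem:ext}, $\xi f$ extends holomorphically to $U$. So $\xi$ is a derivation of $\mathcal O_X$, that is, a holomorphic vector field on the compact space $X$. Its flow is a holomorphic one-parameter subgroup $(g_\tau)_{\tau\in\C}$ of $\Aut^0(X)$ \cite{Kau65}.

\smallskip
\noindent\textbf{Step 3: The flow.} The map $G(x,\tau):=(g_\tau(x),\tau)$ sends $\partial_\tau$ to $\partial_\tau+\xi$. On $G^{-1}(X_0\times S)$, the closed real form $G^*\Omega$ is therefore annihilated by $\partial_\tau$ and $\partial_{\bar\tau}$. By Cartan's formula, $g_\tau^*\om_{\Re\tau}$ is locally independent of $\tau$ on that set.

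For $x\in X_0$, the set of $\tau\in\C$ with $g_\tau(x)\notin X_0$ is analytic and does not contain $0$. It is thus discrete, and its complement in $S$ is connected. Consequently, for $\sigma,\tau\in S$, the currents $g_\sigma^*\om_{\Re\sigma}$ and $g_\tau^*\om_{\Re\tau}$ agree on the dense Zariski open set $X_0\cap g_\sigma^{-1}(X_0)\cap g_\tau^{-1}(X_0)$. They have bounded potentials, so they agree everywhere. Since $\f_t(x)$ is continuous on $X\times[0,1]$, we may pass to the boundary of $S$ and obtain
$$
g_\tau^*\om_{\Re\tau}=\om_0\quad\text{for all }\tau\in\overline S.
$$
Taking Ricci currents on $X_\reg$ gives $g_\tau^*(\om_{\Re\tau}+[D])=\om_0+[D]$. Thus $g_\tau^*D=D$ for $\tau\in\overline S$, and hence for all $\tau\in\C$. The subgroup $\lambda(\tau):=g_{-\tau}$ has the required properties.\qed

\section{Properness}\label{sec:proper}

We now assume that $\mab$ is proper. Then $J$ is bounded on each set
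$$
\Sigma_A:=\{\f\in\cE^1\mid\sup\f=0,\ \mab(\f)\le A\}.
$$
For normalized $\f$ we have $L(\f)\le0$, hence $\mu_\f\le e^{-\f}\mu$. Lemma \ref{lem:int} and (P3) therefore show that
\begin{equation}\label{equ:compact}
R(\Sigma_A)\text{ is relatively compact in }C^0(X).
\end{equation}

\subsection{Proof of Theorem A (ii)}
\textbf{Step 1: Existence.} Let $(\f_j)$ be a normalized minimizing sequence for $\mab$. By (\ref{equ:compact}), a subsequence of $(R\f_j)$ converges uniformly to a continuous $\theta$-psh function $\f$. By Lemma \ref{lem:chain},
$$
\din(\f)=\lim\din(R\f_j)\le\lim\mab(\f_j)=\inf\mab=\inf\din.
$$
So $\f$ is K\"ahler-Einstein, by Theorem \ref{thm:var}.

\smallskip
\noindent\textbf{Step 2: Automorphisms.} All normalized K\"ahler-Einstein potentials minimize $\mab$ and are fixed by $R$. By (\ref{equ:compact}) they are uniformly bounded. Setting $\nu:=\mu_\f$, we deduce that
$$
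C^{-1}\mu\le g^*\nu\le C\mu\quad\text{for all }g\in\Aut(X,D).
$$
Choose $r$ such that $-r(K_X+D)$ is very ample, and let $s$ be a global section of it. On $X_0$, $s$ is a section of $-rK_{X_0}$. Each volume form defines a pointwise norm on this bundle, and $|s|_\mu$ is bounded. If $(g_\tau)$ is a holomorphic one-parameter subgroup of $\Aut(X,D)$, then
$$
|g_\tau^*s|_\mu\le C'|g_\tau^*s|_{g_\tau^*\nu}=C'|s|_\nu\circ g_\tau\le C''.
$$
For $x\in X_0$, the entire function $\tau\mapsto(g_\tau^*s)(x)$ is thus bounded, hence constant. So $g_\tau$ fixes every section $s$, and $g_\tau=\mathrm{id}$ by very ampleness. The connected complex Lie group $\Aut^0(X,D)$ is therefore trivial.

\smallskip
\noindent\textbf{Step 3: Uniqueness.} By Step 2 and part (i), there is only one K\"ahler-Einstein metric. By Theorem \ref{thm:var}, it is the only minimizer of $\mab$.\qed

\subsection{Ricci iteration}
The same compactness gives the convergence of the iterates of $R$, first proved in this setting in \cite[\S6]{BBEGZ}.

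\begin{cor}\label{cor:ricci}
If $\mab$ is proper and $\f\in\cE^1$, then $R^j\f$ converges uniformly on $X$ to the normalized K\"ahler-Einstein potential. If $\f$ is bounded on $X$ and smooth on $X_0$, the convergence also holds in $C^\infty(X_0)$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:chain}, $\din(R^j\f)$ is non-increasing, and $\mab(R^j\f)\le\din(\f)$ for $j\ge1$. By (\ref{equ:compact}), the sequence $(R^j\f)_{j\ge1}$ is relatively compact in $C^0(X)$. By (P2) and (P3), $R$ is continuous under uniform convergence. Any cluster point $\p$ thus satisfies $\din(R\p)=\din(\p)$, and is K\"ahler-Einstein by Lemma \ref{lem:chain}. The last assertion follows from the estimates of the appendix.
\end{proof}

\appendix
\section{Interior estimates}

The estimate below combines the Chern-Lu inequality (see \cite[\S7]{Rub14}) with Tsuji's barrier \cite{Tsu88} and P\u aun's way of absorbing a quasi-psh term \cite{Pau08}. A related estimate is derived from the Aubin-Yau inequality in \cite[Appendix B]{BBEGZ}.

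\begin{prop}\label{prop:lap}
Let $\f$ be a $\theta$-psh function with $|\f|\le M$, and let $\p\in\cE$ solve $\MA(\p)=e^{-\f}\mu$. On each open set $U\Subset X_0$ we have
$$
C^{-1}\kappa\le\theta_\p\le C\kappa,
$$
where $C$ depends only on $M$, $U$ and the data fixed in \S\ref{sec:setup}.
\end{prop}

\begin{proof}
All constants below are independent of $j$ and depend on $\f$ only through $M$. By \cite{BK07}, there are smooth functions $a_j\searrow\rho^+$ and $b_j\searrow\rho^-+\f$ on $Y$ such that $dd^ca_j\ge-C\kappa$, $dd^cb_j\ge-C\kappa$ and $a_j\le C$. Yau's theorem \cite{Yau78} provides K\"ahler forms $\om_j=\theta+j^{-1}\kappa+dd^cu_j$ with
$$
\om_j^n=c_je^{a_j-b_j}\kappa^n,\qquad\sup u_j=0.
$$
Since $e^{a_j-b_j}\le Ce^{-\rho^-}$, dominated convergence and (\ref{equ:mu}) give $c_j\to V$. For large $j$, the densities are therefore uniformly bounded in $L^q(Y)$. Ko\l odziej's $L^\infty$-estimate is uniform for the forms $\theta+j^{-1}\kappa$ \cite{EGZ08,DP10}, so $u_j\ge-C$.

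Let $\Delta$, $\tr$ and $\langle\cdot,\cdot\rangle$ refer to $\om_j$, and set $T:=\tr\kappa$. The Chern-Lu inequality states that
$$
\Delta\log T\ge T^{-1}\langle\Ric(\om_j^n),\kappa\rangle-CT,
$$
where $C$ depends only on the curvature of $\kappa$. We have
$$
\Ric(\om_j^n)=\Ric(\kappa^n)-dd^ca_j+dd^cb_j\ge-\gamma,\qquad\gamma:=C'\kappa+dd^ca_j\ge0,
$$
and $\langle\gamma,\kappa\rangle\le T\tr\gamma$. Hence $\Delta(\log T+a_j)\ge-C_1T$. On $X_0$, (\ref{equ:rho}) gives $\Delta(\rho-u_j)\ge T-n$. With $A:=C_1+1$, the function
$$
Q:=\log T+a_j+A(\rho-u_j)
$$
thus satisfies $\Delta Q\ge T-An$ on $X_0$. It tends to $-\infty$ along $Y\setminus X_0$, so it attains its maximum at a point of $X_0$, where $T\le An$. It follows that $Q\le C$ everywhere, whence
$$
\log T\le C-\rho^+-A\rho.
$$
On $U$ this gives $\om_j\ge C^{-1}\kappa$. Since $\om_j^n\le C\kappa^n$ there, we also get $\om_j\le C\kappa$.

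The $u_j$ are bounded and have locally bounded Laplacians on $X_0$. A subsequence therefore converges locally uniformly on $X_0$ to a bounded $\theta$-psh function $u$, which extends to $Y$. We have $\MA(u)=e^{-\f}\mu$ on $X_0$, hence on $Y$, as neither side charges $Y\setminus X_0$. By (P2), $\theta_u=\theta_\p$, and the bounds pass to the limit.
\end{proof}

It remains to bound the higher derivatives. Suppose that $\f$ and $\p$ are as above and uniformly bounded. By Proposition \ref{prop:lap}, a local potential $u$ of $\theta_\p$ on $X_0$ is bounded in $W^{2,p}_{\mathrm{loc}}$ for all finite $p$, and in particular it is locally Lipschitz. It solves $\log\det(u_{j\bar k})=-\f+(\text{a fixed smooth function})$ almost everywhere, and its complex Hessian stays in a compact set of positive matrices. As observed in \cite{Wan12}, this can be rewritten as a concave uniformly elliptic equation for the real Hessian. Being in $W^{2,p}_{\mathrm{loc}}$ for large $p$, the function $u$ is a viscosity solution of that equation.

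A local Lipschitz bound for $\f$ therefore gives a local $C^{2,\beta}$-bound for $\p$, for some $\beta>0$, by the Evans-Krylov-Caffarelli theorem \cite[Chapters 6 and 8]{CC95}. By the Schauder estimates, a local $C^{k,\beta}$-bound for $\f$ with $k\ge1$ then gives a local $C^{k+2,\beta}$-bound for $\p$. Induction on $k$ with $\p=\f$, normalized by $L(\f)=0$, completes the proof of Proposition \ref{prop:reg}. The same induction, applied to all the equations $\MA(R^{j+1}\f)=\mu_{R^j\f}$ at once, completes the proof of Corollary \ref{cor:ricci}.

\end{document}
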